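\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Connections, determinants and a converse theorem]{Moduli of connections,
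determinant line bundles and a converse to the Biswas--Hurtubise theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Biswas and Hurtubise constructed a symplectic biholomorphism from the moduli space $\cC$ of stable bundles with connection on a compact Riemann surface $X$ to the bundle of connections $\Conn(\cL)$ of the determinant line bundle. We prove two converses. For genus at least three, $\cC$ is biholomorphic to $\Conn(L)$, where $L$ is a line bundle on a second moduli space of stable bundles, if and only if the Riemann surfaces are isomorphic, the ranks agree, the degrees agree up to sign modulo the rank, and $L$ is nondegenerate. Thus the complex manifold $\cC$ determines $X$, although it is a dense open subset of a character variety that depends only on the topology. For algebraic isomorphisms we allow any genus at least two, and any line bundle on any smooth variety. Every such isomorphism descends to the bases, and we classify all of them, except for rank two and even degree in genus two.
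\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper examines how far an equivalence found by Biswas and Hurtubise \cite{BH1} can be varied. Their theorem identifies two affine bundles over one moduli space. The identification is unique once it is required to respect the projections, the affine structures and a pair of smooth sections. We drop all these requirements, along with the assumption that the base is the same, and ask when the total spaces are isomorphic and what the isomorphisms are.

The first space is attached to a compact connected Riemann surface $X$ of genus $g\geq 2$, a rank $r\geq 2$ and a degree $d$. Let $\cM$ be the corresponding moduli space of stable bundles. Over it lies the space $\cC$ of pairs $(E,D)$, where $D$ is a connection on $E\in\cM$, with a logarithmic pole of central residue if $d\neq 0$. The second space is attached to a line bundle $L$ on a smooth variety $Z$. It is the $T^*Z$--torsor $\Conn(L)$ whose local sections are the connections on $L$. Both spaces are symplectic. For the determinant line bundle $\cL$ on $\cM$, the main theorem of \cite{BH1} gives a biholomorphism $F:\cC\lra\Conn(\cL)$ that multiplies the symplectic form by $2r$.

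Identifications of this kind go back to \cite{Fa} and \cite{BB}. An algebraic construction of $F$ is given in \cite{BH2}, and there are versions for parabolic bundles \cite{Bi}, principal bundles \cite{BMk}, $\lambda$--connections \cite{Ma} and coherent sheaves \cite{Tr}. In all of these the base is prescribed. In the opposite direction, Biswas and Mu\~noz used mixed Hodge structures to recover $X$ from the moduli space of all connections, regarded as an algebraic variety \cite{BM1}, \cite{BM2}. That statement has no holomorphic analogue, because monodromy identifies the moduli space with a character variety. A holomorphic Torelli theorem is known for the larger Deligne--Hitchin space \cite{BGHL}, which contains a moduli space of bundles as a subvariety. The algebraic automorphisms of the moduli space of rank one connections are determined in \cite{BBS}.

Our first result turns the theorem of \cite{BH1} into an ``if and only if'' statement in the holomorphic category. Let $L$ be a line bundle on the moduli space attached to a second triple $(X',r',d')$, with both genera at least three. \emph{Then $\cC$ is biholomorphic to $\Conn(L)$ if and only if $X\cong X'$, $r=r'$, $d\equiv\pm d'\pmod r$, and $L$ is nondegenerate} (Theorem \ref{thmA}). Nondegeneracy is a numerical condition that $\cL$ satisfies. The manifold $\cC$ contains no compact curve, and its holomorphic functions are those of the character variety, so $X$ has to be found elsewhere. We find it in the singularities of the complement of $\cC$ in the character variety. A component of this complement has a resolution by line subsheaves whose canonical bundle is relatively ample (Proposition \ref{prop-res}). Such a resolution is intrinsic, and $X$ is one of its fibers.

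Our second result concerns algebraic isomorphisms, and it puts no condition on the pair $(Z,L)$. \emph{For all $g\geq 2$, $r\geq 2$ and $d$, every algebraic isomorphism $\cC\lra\Conn(L)$ covers an isomorphism $f:\cM\lra Z$.} Leave aside the case where $g=r=2$ and $d$ is even. Then the maps $f$ that occur are exactly those with $f^*L$ nondegenerate, and $f$ determines the isomorphism up to adding a scalar one-form to $D$ (Theorem \ref{thmB}). With fixed determinant, every isomorphism is $F$, rescaled and transported by $f$; in particular it is automatically symplectic up to a constant (Proposition \ref{prop-fixed}).

Neither the algebraicity nor the exception can be removed from the second result (Remarks \ref{rem-hol} and \ref{rem-exc}). We do not decide the holomorphic question in genus two or for an arbitrary base $Z$, and we do not treat the Tyurin and framed families of \cite{BH1}.

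\section{Torsors over the moduli space of stable bundles}

\subsection{Connections and the determinant line bundle}

Varieties are defined over $\CC$, and line bundles on them are algebraic. The slope of a vector bundle $V$ on $X$ is denoted by $\mu(V)$. Put
$$
n\,:=\,\dim\cM\,=\,r^2(g-1)+1,\qquad m\,:=\,(r-1)(g-1).
$$
The case where $g=r=2$ and $d$ is even will be called \emph{exceptional}. It is excluded everywhere except in Theorem \ref{thmBH}, Theorem \ref{thmB}(1) and Remark \ref{rem-exc}.

Fix $x_0\in X$. By a connection on a bundle $E$ of rank $r$ and degree $d$ we mean a logarithmic connection that is regular outside $x_0$ and has residue $-\frac dr\,\mathrm{Id}$ at $x_0$. Let $\cC$ be the moduli space of pairs $(E,D)$ with $E$ stable and $D$ a connection on $E$. The forgetful map $\phi:\cC\lra\cM$ is a $T^*\cM$--torsor, and $\cC$ carries the symplectic form $\Omega_{\cC}$ of Atiyah--Bott and Goldman.

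For a line bundle $L$ on a smooth variety $Z$, write $q_L:\Conn(L)\lra Z$ for the projection. The bundle $q_L^*L$ has a tautological connection $\nabla^L$, whose curvature $\Omega_L$ is symplectic. Local coordinates $x_i$ on $Z$ and a local generator $s$ of $L$ give affine coordinates $y_i$ on the fibers of $q_L$ such that
\begin{equation}\label{e-taut}
\nabla^Ls/s\,=\,\sum_i y_i\,dx_i,\qquad \Omega_L\,=\,\sum_i dy_i\wedge dx_i.
\end{equation}
For $k\neq 0$, taking tensor powers of connections identifies $\Conn(L)$ with $\Conn(L^k)$, and $(\nabla^L)^{\otimes k}$ with $\nabla^{L^k}$. Since $q_L$ is an affine bundle, $q_L^*$ is bijective on Picard groups and on invertible functions.

Let $\cL$ be the line bundle on $\cM$ whose fiber at $E$ is $\det R\Gamma(X,E)^{-r}\otimes(\det E_{x_0})^{\chi(E)}$.

\begin{theorem}[{\cite[Proposition 2.3, Theorem 3.1]{BH1}}]\label{thmBH}
There is a unique biholomorphism $F:\cC\lra\Conn(\cL)$ over $\cM$ that takes the unitary connections to the Quillen connection and satisfies $F(z+v)=F(z)+2rv$ for $v\in T^*_{\phi(z)}\cM$. Moreover $F^*\Omega_{\cL}=2r\,\Omega_{\cC}$.
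\end{theorem}

The complement of $\cM$ in the normal projective moduli space of semistable bundles has codimension at least two. By Riemann extension and GAGA, holomorphic sections of algebraic vector bundles on $\cM$ are therefore algebraic. As $F$ is affine on the fibers, it follows that $F$ is algebraic.

\subsection{Fixed determinant and other line bundles}\label{se-fixed}

Fix $\xi\in\Pic^d(X)$ and a logarithmic connection $D_\xi$ on it, regular outside $x_0$. Let $\cM_\xi\subset\cM$ and $\cC_\xi\subset\cC$ be the loci with determinant $\xi$ and $(\xi,D_\xi)$ respectively. The variety $\cM_\xi$ is unirational, its boundary in the semistable moduli space has codimension at least two, and $\Pic(\cM_\xi)\cong\mathbb Z$ \cite{DN}. In particular $b_1(\cM_\xi)=0$, by the Kummer sequence.

Let $J$ be the Jacobian of $X$, and $J^\natural$ the moduli space of line bundles with holomorphic connection. This is the universal vector extension of $J$, so its class in $H^1(J,\cO_J)\otimes H^0(J,\Omega^1_J)$ is a nondegenerate tensor. Its algebraic functions are constant \cite[Proposition 4.1]{BHR}.

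Tensor product defines a finite \'etale Galois covering $\tau:\cM_\xi\times J\lra\cM$. Hence $b_1(\cC)=b_1(\cM)=2g$. Separating Higgs fields into traceless and scalar parts gives
\begin{equation}\label{e-split}
T^*\cM\,=\,\mathbb V\oplus(\cM\times H^0(X,K_X)),
\end{equation}
and the two summands pull back to $T^*\cM_\xi$ and $T^*J$. For any line bundle $L$ on $\cM$, unirationality and the seesaw theorem give $\tau^*L=L_\xi\boxtimes L_J$. Thus
\begin{equation}\label{e-prod}
\tau^*\cC\,=\,\cC_\xi\times J^\natural,\qquad
\tau^*\Conn(L)\,=\,\Conn(L_\xi)\times\Conn(L_J).
\end{equation}
We call $L$ \emph{nondegenerate} if $L_\xi$ is nontrivial and $c_1(L_J)^g\neq 0$. Both $\cL_\xi$ and $\cL_J$ are ample, so $\cL$ is nondegenerate.

On $\cC_\xi\times\{0\}$, the second component of $\tau^*F$ factors through a map from $\cM_\xi$ to an affine space, so it is constant. The first component is therefore an affine isomorphism
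\begin{equation}\label{e-Fxi}
F_\xi\,:\,\cC_\xi\,\lra\,\Conn(\cL_\xi)\quad\text{with}\quad F_\xi^*\Omega_{\cL_\xi}\,=\,2r\,\Omega_{\cC}\vert_{\cC_\xi}.
\end{equation}

\begin{lemma}\label{lem-nondeg}
If $L\in\Pic(\cM)$ is nondegenerate, there is an algebraic isomorphism $\cC\lra\Conn(L)$ over $\cM$. Otherwise $\Conn(L)$ contains a compact curve.
\end{lemma}

\begin{proof}
Let $L$ be nondegenerate. By \eqref{e-Fxi}, a nonzero scalar carries the class of the torsor $\cC_\xi$ to that of $\Conn(L_\xi)$. An automorphism of $H^0(J,\Omega^1_J)$ carries the class of $J^\natural$ to that of $\Conn(L_J)$, since both are nondegenerate tensors. Through \eqref{e-split} these two define an automorphism of $T^*\cM$. It carries the class of $\cC$ to that of $\Conn(L)$, because $\tau^*$ is injective on $H^1(\cM,T^*\cM)$.

If $L_\xi$ is trivial, then $\Conn(L_\xi)$ contains $\cM_\xi$, which contains compact curves. If $c_1(L_J)^g=0$, the radical of the Hermitian form $c_1(L_J)$ is the Lie algebra of an abelian subvariety $J_0\neq 0$. The class of $\Conn(L_J)$ vanishes in $H^1(J_0,\Omega^1_J\vert_{J_0})$, so $J_0$ lifts to $\Conn(L_J)$. In both cases \eqref{e-prod} gives a compact curve in $\Conn(L)$.
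\end{proof}

\subsection{Moduli spaces of $\lambda$--connections}\label{se-hodge}

For $\lambda\in\CC$, a $\lambda$--connection is a map $D:E\lra E\otimes K_X(x_0)$ with residue $-\lambda\frac dr\,\mathrm{Id}$ such that $D(fs)=fD(s)+\lambda s\otimes df$. Let $\cH$ be the quasiprojective moduli space of stable triples $(\lambda,E,D)$ \cite{Si1}, \cite{Si2}. The function $\lambda$ on $\cH$ is smooth of relative dimension $2n$, and the tangent space to its fiber $\cH_\lambda$ is
\begin{equation}\label{e-tangent}
\mathbb H^1\big(X,\ \End(E)\xrightarrow{\,[D,\,\cdot\,]\,}\End(E)\otimes K_X\big).
\end{equation}
The fiber $\cH_0$ is the moduli space of stable Higgs bundles. The fiber $\cR:=\cH_1$ parametrizes irreducible connections, and it contains $\cC$ as an open subset.

Monodromy identifies $\cR$ biholomorphically with the irreducible locus in the affine variety of characters of $\pi_1(X\setminus\{x_0\})$ having local monodromy $\exp(2\pi\sqrt{-1}\,d/r)$ \cite{De1}. In particular $\cC$ contains no compact curve. Let $\overline{\cR}$ be the normalization of the closure of this locus. It is a normal Stein space. The characters with irreducible summands of ranks $r_i$ depend on at most $\sum_i 2(r_i^2(g-1)+1)$ parameters, so
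\begin{equation}\label{e-red}
\mathrm{codim}\,(\overline{\cR}\setminus\cR)\,\geq\,4m-2.
\end{equation}

\section{Connections on non-stable bundles}

\subsection{Dimension estimates}

Let $\mathrm{Bun}$ be the stack of bundles of rank $r$ and degree $d$ on $X$. We use the following fact, from \cite[\S~2.10.5]{BD} or \cite[Proposition 3.1]{Sc}. The stack of pairs $(E,a)$, where $a$ is a nilpotent endomorphism of $E$ with given generic Jordan type, has dimension at most $(g-1)z$. Here $z$ is the dimension of the centralizer of that type in $\mathfrak{gl}(r)$.

\begin{lemma}\label{lem-simple}
The locus in $\cH_\lambda$ where $E$ is indecomposable but not simple has codimension at least $2m$. For $0<k<r$, the locus where $E$ has a direct summand of rank $k$ has codimension at least $2k(r-k)(g-1)-1$.
\end{lemma}

\begin{proof}
For a bounded constructible set $\mathcal S\subset\mathrm{Bun}$, let $\mathcal S_j$ be the part where $h^0(\End(E))=j$. The number of moduli of $\mathcal S$ is $\nu:=\max_j(\dim\mathcal S_j+j)$. The $\lambda$--connections on $E\in\mathcal S_j$, if there are any, form an affine space of dimension $n-1+j$. Stable triples have automorphism group $\CC^*$. So the locus in $\cH_\lambda$ over $\mathcal S$ has dimension at most $n+\nu$, and codimension at least $n-\nu$.

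If $E$ is indecomposable, its nilpotent endomorphisms form a hyperplane in $H^0(\End(E))$. A nonzero nilpotent matrix has $z\leq r^2-2(r-1)$. For indecomposable bundles with $j\geq 2$ we get $\dim\mathcal S_j+j-1\leq r^2(g-1)-2m$, which says that $\nu\leq n-2m$.

In particular, indecomposable bundles of rank $k$ have at most $k^2(g-1)+1$ moduli. The number of moduli is subadditive under direct sums, so the same bound holds for all bundles of rank $k$. Sums of bundles of ranks $k$ and $r-k$ thus have $\nu\leq(k^2+(r-k)^2)(g-1)+2$, and the second assertion follows.
\end{proof}

Let $\mathcal P_{k,e}$ be the stack of pairs $V\subset E$, where $E\in\mathrm{Bun}$ and $V$ is a subsheaf of rank $k$ and degree $e$. It is open in the vector bundle stack of extensions over the stack of pairs of coherent sheaves $(V,E/V)$. Hence it is smooth and irreducible, and by Riemann--Roch
\begin{equation}\label{e-dimP}
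\dim\mathcal P_{k,e}\,=\,\dim\mathrm{Bun}-k(r-k)(g-1)-(re-kd).
\end{equation}
Put $e_k:=\lceil kd/r\rceil$ and $\epsilon_k:=re_k-kd$. A bundle fails to be stable exactly when it lies in the image of $\mathcal P_{k,e_k}$ for some $0<k<r$.

For a simple bundle, the trace identifies $H^1(\End(E)\otimes K_X)$ with $\CC$, and the obstruction to a $\lambda$--connection vanishes by the choice of residue. Thus, for fixed $\lambda$, the stack of $\lambda$--connections is an affine bundle over the simple part of $\mathrm{Bun}$.

\begin{corollary}\label{cor-codim}
The locus in $\cH_\lambda$ where $E$ is not stable has codimension at least two.
\end{corollary}

\begin{proof}
For simple $E$ this follows from \eqref{e-dimP}, because $k(r-k)(g-1)+\epsilon_k\geq 2$ outside the exceptional case. Lemma \ref{lem-simple} covers the remaining bundles, apart from the decomposable ones when $g=r=2$ and $d$ is odd. There $E=A_1\oplus A_2$ with $\deg A_1>\deg A_2$, and stability of the triple forces $H^0(A_1^{-1}\otimes A_2\otimes K_X)\neq 0$. This line bundle has degree at most one, so the number of moduli drops by at least one more.
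\end{proof}

For the rest of this section assume that $g\geq 3$. Let $\cU:=\cR\setminus\cC$. Let $\cU_k\subset\cU$ be the closure of the locus where $E$ is simple and has a subsheaf of rank $k$ and degree $e_k$. It is empty or irreducible, of codimension at least $k(r-k)(g-1)+\epsilon_k$ in $\cR$. Dualizing replaces $d$ by $-d$ and interchanges the indices $k$ and $r-k$. Define
\begin{equation}\label{e-c}
\epsilon\,:=\,\min(\epsilon_1,\epsilon_{r-1})\,\leq\,r/2,\qquad c\,:=\,m+\epsilon.
\end{equation}
Note that $\epsilon$ is the distance from $d$ to $r\mathbb Z$.

\begin{lemma}\label{lem-comp}
Every irreducible component of $\cU$ has codimension at least $c$. A component of codimension $c$ is $\cU_k$ with $k\in\{1,r-1\}$ and $\epsilon_k=\epsilon$, or else it is $\cU_2$ and $(g,r,\epsilon)=(3,4,2)$.
\end{lemma}

\begin{proof}
We have $2m>c$. We also have $2m-1>c$ unless $(g,r,\epsilon)=(3,2,1)$. In that case no decomposable bundle has a connection, since a summand would inherit one and have slope $d/2$. So by Lemma \ref{lem-simple} the non-simple locus has codimension greater than $c$. For $2\leq k\leq r-2$,
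$$
k(r-k)(g-1)-m\,\geq\,(r-3)(g-1)\,\geq\,r/2\,\geq\,\epsilon,
$$
with equality throughout only if $(g,r,\epsilon)=(3,4,2)$.
\end{proof}

\subsection{Connections with a line subsheaf}

For $e\in\mathbb Z$, let $\pi:\cT_e\lra\cH$ be the space of quadruples $(\lambda,E,D,A)$, where $A\subset E$ is a subsheaf of rank one and degree $e$. Locally on $\cH$ there is a universal bundle, and $\cT_e$ is its relative Quot scheme, equal to $\cH\times_{\mathrm{Bun}}\mathcal P_{1,e}$. The map $\pi$ is proper. Write $\cT_e^1:=\pi^{-1}(\cR)$.

\begin{lemma}\label{lem-smooth}
The function $\lambda$ on $\cT_e$ is smooth, of relative dimension $2n-m-(re-d)$, at every point that satisfies the following condition:
\begin{equation}\label{e-star}
\text{if $a\in H^0(\End(E))$ and $[D,a]\in\Hom(E/A,\,A\otimes K_X)$, then $a$ is a scalar.}
\end{equation}
This condition holds at every point of $\cT^1_e$.
\end{lemma}

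\begin{proof}
The relative tangent complex of $\mathcal P_{1,e}\lra\mathrm{Bun}$ is $R\Gamma(X,A^{-1}\otimes E/A)$, whose Euler characteristic is $-m-(re-d)$. For the first assertion it suffices to show that $\cH_\lambda$ is transversal to $\mathcal P_{1,e}$, meaning that \eqref{e-tangent} maps onto $H^1(A^{-1}\otimes E/A)$. The Serre dual of the latter space is the subspace $\Hom(E/A,A\otimes K_X)$ of $H^0(\End(E)\otimes K_X)$. The annihilator of the image of \eqref{e-tangent} in $H^1(\End(E))$ is $[D,H^0(\End(E))]$. By \eqref{e-star} these two subspaces meet only in zero, as required.

For the second assertion we adapt the usual argument for matrices whose commutator has rank one; compare \cite{La}. Let $\lambda=1$, and suppose that $a$ violates \eqref{e-star}. Put $\psi:=[D,a]$. The eigenvalues of $a$ are constant. After subtracting one of them, the kernel and the image of $a$ are nonzero proper subspaces of the generic fiber of $E$. For rational sections $s$ we have
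$$
D(as)\,=\,\psi(s)+aD(s).
$$
If $\psi$ vanishes on $\ker a$, this shows that $D$ preserves $\ker a$. Otherwise $0\neq\psi(s)=-aD(s)$ for some $s\in\ker a$, so $A$ lies generically in the image of $a$. The same identity then shows that $D$ preserves the image of $a$. Both conclusions contradict the irreducibility of $D$.
\end{proof}

Until the end of this section suppose that $\epsilon_1=\epsilon$, and put $e:=e_1$. Thus $\cT^1_e$ is a manifold of dimension $2n-c$. Let $S\subset\cR$ be the set of all $(E,D)$ admitting an exact sequence
\begin{equation}\label{e-S}
0\,\lra\,A'\,\lra\,E\,\lra\,G\,\lra\,0,
\end{equation}
with $A'$ a line bundle of degree $e+1$ and $G$ a stable bundle. Here $\mu(G)<d/r\leq e$.

\begin{lemma}\label{lem-S}
The set $S$ is nonempty, of codimension $c+r$ in $\cR$. The scheme-theoretic fiber of $\cT_e^1$ over any point of $S$ is isomorphic to $X$.
\end{lemma}

\begin{proof}
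We first construct a stable Higgs bundle $(A'\oplus G,\beta)$, with $A'$ and $G$ as in \eqref{e-S} and $0\neq\beta:A'\lra G\otimes K_X$. If $r=2$, then $(A')^{-1}\otimes G\otimes K_X$ has degree $2g-4-\epsilon>0$, so it can be chosen with a nonzero section $\beta$. The only invariant line subbundle is then $G$, and the Higgs bundle is stable.

Let $r\geq 3$. By the theorem of Russo and Teixidor i Bigas \cite{RT}, whenever $d_1/r_1<d_2/r_2$ there is a stable bundle with a stable subbundle of type $(r_1,d_1)$ and a stable quotient of type $(r_2,d_2)$. Since $e+1-d/r\leq 3/2<g-1$, the bundle $A'\oplus(A'\otimes K_X^{-1})$ has slope less than $d/r$. So we may choose $A'$ and an extension
$$
0\,\lra\,A'\otimes K_X^{-1}\,\stackrel{\beta}{\lra}\,G\,\lra\,G_1\,\lra\,0
$$
with $G$ and $G_1$ stable, and here $\mu(G_1)>d/r$. Stability of $(A'\oplus G,\beta)$ need only be tested on invariant subbundles that respect the direct sum. Those contained in $G$ have slope at most $\mu(G)<d/r$. The others contain $A'\oplus(A'\otimes K_X^{-1})$, so the quotient by such a subbundle is a quotient of $G_1$ and has slope greater than $d/r$. This proves stability.

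An endomorphism $a$ of $A'\oplus G$ consists of two scalars $a_1,a_2$ and a map $b:G\lra A'$. The components of $[\beta,a]$ with values in $G\otimes K_X$ are $(a_1-a_2)\beta$ and $\beta b$. Hence \eqref{e-star} holds at the point $(0,A'\oplus G,\beta,A')$ of $\cT_{e+1}$. By Lemma \ref{lem-smooth} there are nearby points with $\lambda\neq 0$, and dividing their $\lambda$--connections by $\lambda$ gives points of $S$. The subbundle $A'$ in \eqref{e-S} is unique. So $S$ is the injective image of a nonempty open subset of $\cT^1_{e+1}$, which has dimension $2n-c-r$.

Finally, take $(E,D)\in S$. A line bundle $A$ of degree $e$ has no nonzero map to $G$. So the line subsheaves of $E$ of degree $e$ are the $A'(-x)$, $x\in X$. The tangent space to the fiber at such an $A$ is $\Hom(A,E/A)=\Hom(A,A'/A)=\CC$. Therefore the fiber is a smooth curve, isomorphic to $X$.
\end{proof}

\subsection{A canonical resolution}

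Let $K_{\cT}$ be the canonical bundle of $\cT_e^1$. Let $Q$ be the fiber of $\cT^1_e$ over a point $(E,D)$, and let $\cA$ be the universal line bundle on $Q\times X$. Define two numerical classes on $Q$. The class $u$ is that of $\cA^{-1}\vert_{Q\times\{x\}}$, for any $x\in X$. The class $t$ is the pullback of the theta class by the map $Q\lra\Pic^e(X)$.

\begin{lemma}\label{lem-K}
On $Q$ there is a numerical equivalence
\begin{equation}\label{e-K}
K_{\cT}\,\equiv\,(\epsilon+r(g-1))\,u+r\,t,
\end{equation}
and this class is ample. For $(E,D)\in S$, the degree of $K_{\cT}$ on $Q\cong X$ is $\epsilon+r(2g-1)$.
\end{lemma}

\begin{proof}
By the transversality proved in Lemma \ref{lem-smooth}, $K_{\cT}\vert_Q$ is the inverse of the determinant of cohomology of $\cA^{-1}\otimes(E/\cA)$, and hence of $\cA^{-1}\otimes E$. Pull back to a smooth projective curve mapping to $Q$, so that $u$ and $t$ become integers. Then $c_1(\cA)^2=-2(eu+t)$. By Grothendieck--Riemann--Roch, the determinant of cohomology has degree
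$$
-r(eu+t)+(d-r(g-1))\,u.
$$
This gives \eqref{e-K}.

The class $u$ is nef, because on any curve in $Q$ the map from $\cA\vert_{Q\times\{x\}}$ to the trivial bundle with fiber $E_x$ is nonzero for general $x$. The fibers of $Q\lra\Pic^e(X)$ are the projective spaces of lines in $\Hom(A,E)$, and $u$ is the hyperplane class on them. So $u+jt$ is ample for large $j$. Then \eqref{e-K} is the sum of $\frac rj(u+jt)$ and a nonnegative multiple of $u$, so it is ample.

Over a point of $S$, the bundle $\cA$ is the pullback of $A'$ twisted by minus the diagonal of $X\times X$. There $u=1$ and $t=g$.
\end{proof}

\begin{proposition}\label{prop-res}
The variety $\cU_1$ has codimension exactly $c$. There is a connected component $W$ of $\cT_e^1$, containing the fibers over $S$, such that $\pi:W\lra\cU_1$ is a resolution of singularities. The canonical bundle of $W$ is relatively ample.
\end{proposition}

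\begin{proof}
Let $Q\cong X$ be the fiber over a point of $S$, and let $W$ be the connected component containing it. The kernel of $d\pi$ has dimension one along $Q$. If $\pi\vert_W$ were not generically finite, $d\pi$ would have constant rank near $Q$. The normal bundle of $Q$ would then be trivial, and $K_{\cT}$ would have degree $2g-2$ on $Q$. This contradicts Lemma \ref{lem-K}. So $\pi(W)$ has codimension $c$.

By the proof of Lemma \ref{lem-comp}, the general point of $W$ has $E$ simple. The part of $\cT^1_e$ where $E$ is simple is irreducible, because $\mathcal P_{1,e}$ is. Hence $W$ is the closure of this part. In particular $W$ does not depend on the chosen point of $S$, and $\pi(W)=\cU_1$.

At a general point of $W$, the quotient $E/A$ is a stable bundle of slope at most $e$. A second line subsheaf of degree $e$ would map nontrivially, hence isomorphically, to $E/A$. This would split the simple bundle $E$. So $\pi\vert_W$ is generically injective. Relative ampleness follows from Lemma \ref{lem-K}.
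\end{proof}

\section{Holomorphic isomorphisms}

Take a second Riemann surface $X'$, of genus $g'$, together with a rank $r'\geq 2$ and a degree $d'$. The objects attached to these data are marked with a prime.

\begin{theorem}\label{thmA}
Assume that $g,g'\geq 3$, and let $L$ be a line bundle on $\cM'$. The following are equivalent:
\begin{enumerate}
\item $\cC$ and $\Conn(L)$ are biholomorphic;
\item $\cC$ and $\Conn(L)$ are isomorphic as algebraic varieties;
\item $X\cong X'$, $r=r'$, $d\equiv\pm d'\pmod r$, and $L$ is nondegenerate.
\end{enumerate}
In particular, the complex manifold $\cC\cong\Conn(\cL)$ determines $X$.
\end{theorem}

\begin{proof}
Dualizing replaces $d$ by $-d$. Tensoring with $\cO_X(x_0)$ and its natural logarithmic connection replaces $d$ by $d+r$. Adding a scalar differential of the third kind moves $x_0$. None of these operations changes the variety $\cC$, so (3) implies (2) by Lemma \ref{lem-nondeg}. Clearly (2) implies (1).

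Assume (1). As $\cC$ contains no compact curve, Lemma \ref{lem-nondeg} shows that $L$ is nondegenerate and yields a biholomorphism $\Psi:\cC\lra\cC'$. Comparing first Betti numbers and dimensions, we get $g=g'$ and $r=r'$.

By Corollary \ref{cor-codim} and \eqref{e-red}, holomorphic functions on $\cC$ extend to $\cR$, and then to the normal space $\overline{\cR}$. The same holds for $\cC'$. Both $\overline{\cR}$ and $\overline{\cR}'$ are closed in affine spaces, so $\Psi$ and its inverse extend to mutually inverse biholomorphisms between them. Put $\cR^\circ:=\cR\cap\Psi^{-1}(\cR')$. The complements of $\cR^\circ$ in $\cR$ and of $\Psi(\cR^\circ)$ in $\cR'$ are analytic subsets of codimension at least $4m-2$. Since $m\geq 2(r-1)$,
\begin{equation}\label{e-ineq}
4m-2\,>\,m+\tfrac32 r\,\geq\,\max(c,c')+r.
\end{equation}

The map $\Psi$ takes $\cU\cap\cR^\circ$ onto $\cU'\cap\Psi(\cR^\circ)$. By Lemma \ref{lem-comp}, Proposition \ref{prop-res} and \eqref{e-ineq}, these sets have codimensions $c$ and $c'$. Hence $\epsilon=\epsilon'$, which means that $d\equiv\pm d'\pmod r$. Moreover, $\Psi$ induces a bijection between the components of codimension $c$ of $\cU$ and those of $\cU'$.

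Some component of codimension $c$ with index $1$ or $r-1$ corresponds to a component with index $1$ or $r-1$. This is immediate from Lemma \ref{lem-comp} unless $(g,r,\epsilon)=(3,4,2)$. In that case $\cU_1$ and $\cU_3$ both have codimension $c$. They are distinct, because their general bundles have different Harder--Narasimhan types, and at most one of them corresponds to $\cU_2'$. After dualizing on either side if necessary, we may therefore assume that $\epsilon_1=\epsilon_1'=\epsilon$ and that $\cU_1$ corresponds to $\cU_1'$.

By Lemma \ref{lem-S} and \eqref{e-ineq} there is a point $z\in S\cap\cR^\circ$. Use $\Psi$ to identify a neighborhood of $z$ in $\cU_1$ with a neighborhood of $\Psi(z)$ in $\cU_1'$. Proposition \ref{prop-res} gives two resolutions of this reduced complex space, coming from $W$ and $W'$. They are dominated by a third one, and pluricanonical forms are invariant under proper modifications of manifolds. Hence over this neighborhood
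$$
\bigoplus_{j\geq 0}\pi_*K_W^{\otimes j}\,\cong\,\bigoplus_{j\geq 0}\pi'_*K_{W'}^{\otimes j}.
$$
Both canonical bundles are relatively ample, so both resolutions are the relative Proj of this algebra. They are therefore isomorphic.

Write $\Psi(z)=(E',D')$, and let $C$ be the fiber of $W'$ over this point. We have shown that $C\cong X$, and that $K_{W'}$ has degree $\epsilon+r(2g-1)$ on $C$. Since $W'$ is open and closed in the space of line subsheaves, $C$ is a connected component of the Quot scheme of line subsheaves of $E'$ of degree $e'_1$. Now let $\cA$ be the universal line bundle on $C\times X'$, and let $u$ and $t$ be the degrees on $C$ of the two classes in Lemma \ref{lem-K}. Then $t\geq 0$, and
\begin{equation}\label{e-num}
(\epsilon+r(g-1))\,u+r\,t\,=\,\epsilon+r(2g-1).
\end{equation}

Suppose that every subsheaf parametrized by $C$ is a subbundle. Then for every $x\in X'$ the line bundle $\cA^{-1}\vert_{C\times\{x\}}$ is globally generated, of degree $u$. Each value of $u$ leads to a contradiction.
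\begin{itemize}
\item If $u=0$, all the maps $C\lra\mathbb P(E'_x)$ are constant, so the subbundle does not vary.
\item The value $u=1$ is impossible on a curve of positive genus.
\item If $u=2$, this line bundle is the hyperelliptic one, independently of $x$. By the seesaw theorem $\cA$ is an exterior tensor product, so $t=0$. Then \eqref{e-num} gives $\epsilon=r$, contrary to \eqref{e-c}.
\item If $u\geq 3$, then \eqref{e-num} gives $3(g-1)\leq 2g-1$, contrary to $g\geq 3$.
\end{itemize}

So some subsheaf in $C$ has colength $j\geq 1$ in its saturation. The subsheaves of colength $j$ in this saturation form a copy of $\mathrm{Sym}^j(X')$ in the Quot scheme. It is connected and meets $C$, so it lies in $C$. Consequently $j=1$ and $X'\cong C\cong X$.
\end{proof}

\begin{remark}\label{rem-hol}
A biholomorphism $\cC\lra\Conn(\cL)$ need not take fibers to fibers, even if it pulls $\Omega_{\cL}$ back to $2r\,\Omega_{\cC}$. Let $\alpha$ be a nonseparating simple loop avoiding $x_0$, with Poincar\'e dual $\alpha^\vee\in H^1(X,\mathbb Z)$. Let $\rho:\cC\lra\CC^*$ be the determinant of the monodromy along $\alpha$. Tensor each $(E,D)$ with the flat line bundle of monodromy $\exp(\rho(E,D)\,\alpha^\vee)$. This leaves $\rho$ unchanged and defines a biholomorphism of $\cC$. It is symplectic, since it belongs to the Hamiltonian flow of $\rho$ \cite{Go}. Now $\rho$ is nonconstant on each fiber of $\phi$, and $\alpha^\vee$ has nonzero image in $H^1(X,\cO_X)$. So the determinant of the underlying bundle is nonconstant on the image of each fiber. Composing with $F$ gives the example.
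\end{remark}

\section{Algebraic one-forms}

To treat an arbitrary base we need to know that a line bundle on $\cC_\xi$ has at most one algebraic connection. We prove this by degenerating to the Hitchin system.

Put $N:=\dim\cM_\xi$. Let $\cH^\xi\subset\cH$ be the locus with determinant $(\xi,\lambda D_\xi)$; it is smooth over $\CC$. Let $\cV\subset\cH^\xi$ be the open subset where $E$ is stable. Each $\cH_\lambda$ has a finite \'etale covering by the product of $\cH^\xi_\lambda$ with the space of rank one holomorphic $\lambda$--connections of degree zero. So by Corollary \ref{cor-codim} the complement of $\cV$ has codimension at least two in every fiber of $\lambda$. The space $\cV$ is a vector bundle on $\cM_\xi$, and it fits in an exact sequence
\begin{equation}\label{e-V}
0\,\lra\,T^*\cM_\xi\,\lra\,\cV\,\stackrel{\lambda}{\lra}\,\cO_{\cM_\xi}\,\lra\,0.
\end{equation}
By \eqref{e-Fxi}, the class of this extension is a nonzero multiple of $c_1(\cL_\xi)$.

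The Liouville form extends to a symplectic form on $\cH^\xi_0$. Let $h$ be the Hitchin map on $\cH^\xi_0$, and let $B$ be the open subset of its target where the spectral curve is smooth. Over $B$ the map $h$ is smooth and proper, and its fibers $P_b$ are Lagrangian torsors under Prym varieties \cite{Hi1}, \cite{BNR}. The monodromy on $H_1(P_b,\mathbb Z)$ is generated by the Picard--Lefschetz transformations in a spanning set of cycles \cite[Theorem 1.3]{Ba}. As the polarization is nondegenerate, it follows that
\begin{equation}\label{e-mon}
H^0(B,\,R^1h_*\CC)\,=\,0.
\end{equation}

Let $U\subset B$ be a coordinate polydisc, and put $H:=h^{-1}(U)$. Let $\widehat{\cO}$ and $\widehat\Omega$ be the $\lambda$--adic completions along $H$ of the sheaves of holomorphic functions and of relative one-forms on $\cH^\xi$. Cover $H$ by polydiscs $V_i$ on which $\widehat{\cO}\cong\cO[[\lambda]]$. The following lemma rests on a computation of Hitchin \cite{Hi2}. The appearance of the de Rham differential in its proof is as in \cite{FT}.

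\begin{lemma}\label{lem-bock}
We have $H^0(H,\widehat{\cO})=\CC[[\lambda]]$. For every \v Cech $1$--cocycle $\sigma$ of $\widehat{\cO}$ on the covering $\{V_i\}$, the cocycle $\lambda\sigma$ is a coboundary.
\end{lemma}

\begin{proof}
Let $\delta:H^q(H,\cO)\lra H^{q+1}(H,\cO)$ be the connecting map of the sequence
$$
0\,\lra\,\cO\,\stackrel{\lambda}{\lra}\,\widehat{\cO}/\lambda^2\,\lra\,\cO\,\lra\,0.
$$
It is a derivation for the cup product. It kills the reduction of every cocycle of $\widehat{\cO}$, so $\delta^2=0$.

Choose an ample line bundle $\cO(1)$ on $\cH_0^\xi$. It is nontrivial on each $P_b$, hence also on $T^*\cM_\xi$, whose complement has codimension at least two. Since $\Pic(T^*\cM_\xi)=\Pic(\cM_\xi)\cong\mathbb Z$, its restriction comes from a line bundle on $\cM_\xi$ which is a nonzero rational multiple of $\cL_\xi$. Let $g_{kl}$ be transition functions of that bundle. By \eqref{e-V}, $\cV$ is glued from trivial families by the translations $\kappa\lambda\,d\log g_{kl}$, for a constant $\kappa\neq 0$. So for $f\in\cO(U)$, with Hamiltonian vector field $v_f$,
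\begin{equation}\label{e-delta}
\delta f\,=\,\kappa'\,\iota_{v_f}c_1(\cO(1))
\end{equation}
on $H\cap T^*\cM_\xi$, for a constant $\kappa'\neq 0$. By Hartogs' theorem, restriction from $H$ to this open subset is injective on $H^1(\cO)$. Hence \eqref{e-delta} holds on $H$.

The map $df(b)\longmapsto v_f\vert_{P_b}$ is an isomorphism from $T^*_bU$ to $H^0(P_b,TP_b)$. Contraction with an ample class maps the latter isomorphically to $H^1(P_b,\cO)$. Let $a_1,\ldots,a_N$ be coordinates on $U$. Then the $\delta a_k$ restrict to a basis of $H^1(P_b,\cO)$ for every $b\in U$. By Grauert's theorem they form a basis of the $\cO(U)$--module $H^1(H,\cO)$. Moreover $\delta f=\sum_k\frac{\partial f}{\partial a_k}\delta a_k$, and
$$
\delta\Big(\sum_kf_k\,\delta a_k\Big)\,=\,\sum_{l<k}\Big(\frac{\partial f_k}{\partial a_l}-\frac{\partial f_l}{\partial a_k}\Big)\,\delta a_l\cup\delta a_k.
$$
The products on the right are linearly independent on each $P_b$. So the kernel of $\delta$ on $H^0(H,\cO)=\cO(U)$ is $\CC$. By the Poincar\'e lemma, its kernel on $H^1(H,\cO)$ is $\delta(\cO(U))$.

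A section of $\widehat{\cO}$ is therefore constant modulo $\lambda$, and the first assertion follows by induction on the powers of $\lambda$. Likewise, the reduction of $\sigma$ has class $\delta f$ for some $f$. A suitable lift of $f$ to a $0$--cochain $f_0$ of $\widehat{\cO}$ then satisfies $\lambda\sigma=\partial f_0+\lambda^2\sigma_1$, where $\partial$ is the \v Cech differential and $\sigma_1$ is again a cocycle. Repeating this with $\sigma_1$, and so on, gives $\lambda\sigma=\partial(f_0+\lambda f_1+\cdots)$.
\end{proof}

Represent $\gamma\in H^1(H,\CC)$ by a locally constant cocycle $\gamma_{ij}$. By Lemma \ref{lem-bock} there are $z_i\in\widehat{\cO}(V_i)$ with $z_j-z_i=\lambda\gamma_{ij}$. The forms $dz_i$ glue to
$$
\vartheta_\gamma\,\in\,H^0(H,\widehat\Omega).
$$
Since $H^0(H,\widehat{\cO})=\CC[[\lambda]]$, this form is independent of all choices. It is linear in $\gamma$ and compatible with shrinking $U$. The $z_i$ play the role of the formal periods in the WKB method; compare \cite{Ar}.

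\begin{lemma}\label{lem-frame}
Let $U$ be a sufficiently small neighborhood of a point $b\in B$, and let $\gamma_1,\ldots,\gamma_{2N}$ be a basis of $H^1(H,\CC)$. Then the $\vartheta_{\gamma_k}$ are linearly independent over $\widehat{\cO}$, and the subsheaf they generate contains $\lambda\widehat\Omega$.
\end{lemma}

\begin{proof}
We may assume that $\gamma_1,\ldots,\gamma_N$ map to a basis of $H^1(P_b,\cO)$. Let $z_i^k$ be the functions attached to $\gamma_k$. Modulo $\lambda$ they glue to a function $a_k\in\cO(U)$, and $\delta a_k$ is the image of $\gamma_k$. So $a_1,\ldots,a_N$ are coordinates near $b$, and we can write $a_{N+k}=\psi_k(a_1,\ldots,a_N)$. Using Taylor expansion in $\lambda$, define
$$
w_i^k\,:=\,\lambda^{-1}\big(z_i^{N+k}-\psi_k(z^1_i,\ldots,z^N_i)\big),\qquad 1\leq k\leq N.
$$
These are sections of $\widehat{\cO}$. On $P_b$ the differences $w^k_j-w^k_i$ are locally constant, and they represent the class $\gamma_{N+k}-\sum_l\frac{\partial\psi_k}{\partial a_l}(b)\,\gamma_l$. Hence the $dw^k_i$ restrict to $N$ linearly independent global holomorphic one-forms on the torus $P_b$. These trivialize its cotangent bundle. So $dz_i^1,\ldots,dz_i^N,dw_i^1,\ldots,dw_i^N$ is a local frame of $\widehat\Omega$ near $P_b$. The lemma now follows from the identities
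$$
\vartheta_{\gamma_k}\,=\,dz_i^k,\qquad
\vartheta_{\gamma_{N+k}}\,=\,\lambda\,dw_i^k+\sum_l\frac{\partial\psi_k}{\partial a_l}(z^1_i,\ldots,z^N_i)\,dz_i^l.\qedhere
$$
\end{proof}

\begin{proposition}\label{prop-forms}
Every algebraic one-form on $\cC_\xi$ is zero. Consequently, $\cC_\xi$ has no nonconstant algebraic function and no nonzero algebraic vector field.
\end{proposition}

\begin{proof}
Pull back a one-form $\eta$ to $\cV\setminus\{\lambda=0\}$ by the map $(\lambda,E,D)\longmapsto(E,D/\lambda)$, and regard the result as a relative form. After multiplication by a power of $\lambda$, it becomes a form $\widetilde\eta$ that is regular on $\cV$ and divisible by $\lambda$. It extends to $\cH^\xi$ by Hartogs' theorem. By Lemmas \ref{lem-frame} and \ref{lem-bock}, along $H$ we have $\widetilde\eta=\sum_kc_k\vartheta_{\gamma_k}$ for unique $c_k\in\CC[[\lambda]]$. The series $\sum_kc_k\gamma_k$ is independent of the basis and compatible with shrinking $U$. So its coefficients are global sections of $R^1h_*\CC$ over $B$, and they vanish by \eqref{e-mon}. Thus $\widetilde\eta$ vanishes to infinite order along $H\cap\cV$, and $\eta=0$. The last sentence follows by taking differentials and by contracting with the symplectic form.
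\end{proof}

\section{Algebraic isomorphisms over an arbitrary base}

In this section $Z$ is any smooth variety, and $L$ is any line bundle on it.

\subsection{Fixed determinant}

Let $f:\cM_\xi\lra Z$ be an isomorphism with $f^*L^b\cong\cL_\xi^a$ for some nonzero integers $a$ and $b$. It gives an isomorphism
\begin{equation}\label{e-Phif}
\Phi_f\,:\,\cC_\xi\,\stackrel{F_\xi}{\lra}\,\Conn(\cL_\xi)\,=\,\Conn(\cL^a_\xi)\,\stackrel{f_*}{\lra}\,\Conn(L^b)\,=\,\Conn(L).
\end{equation}
This map depends only on $f$. It is affine on the fibers, and $\Phi_f^*\Omega_L=\frac{2ra}{b}\,\Omega_{\cC}\vert_{\cC_\xi}$.

\begin{proposition}\label{prop-fixed}
Every algebraic isomorphism $\Phi:\cC_\xi\lra\Conn(L)$ is of the form \eqref{e-Phif}.
\end{proposition}

\begin{proof}
Use $F_\xi$ and $\Phi$ to regard $Y:=\cC_\xi$ both as $\Conn(\cL_\xi)$ and as $\Conn(L)$, with projections $p$ to $\cM_\xi$ and $q$ to $Z$. Then $\Pic(Z)=\Pic(Y)=\Pic(\cM_\xi)\cong\mathbb Z$, so $q^*L^b\cong p^*\cL_\xi^a$ for some $a$ and some $b\neq 0$. The two tautological connections on this bundle coincide, by Proposition \ref{prop-forms}. Their curvatures give $b\,\Omega_L=a\,\Omega_{\cL_\xi}$, so $a\neq 0$. Multiplying $a$ and $b$ by a common integer, we may assume that $\Lambda:=\cL_\xi^a$ is very ample. Replace $L$ by $L^b$. Now $p^*\Lambda=q^*L$, with a single tautological connection $\nabla$ of curvature $\Omega$.

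Choose nonzero rational sections $s$ of $\Lambda$ and $s'$ of $L$. In the coordinates \eqref{e-taut} attached to $s$ we have $\CC(Y)=\CC(\cM_\xi)(y_1,\ldots,y_N)$. For a nonzero rational function $\varphi$, let $\deg\varphi$ be the total degree in the $y_i$ of its numerator minus that of its denominator. Put $\deg 0=-\infty$. Define $\deg'$ in the same way, using $q$ and $s'$. We claim that
\begin{equation}\label{e-deg}
\deg\,=\,\deg'.
\end{equation}

The Euler field $\mathsf E=\sum_iy_i\,\partial/\partial y_i$ satisfies $\iota_{\mathsf E}\Omega=\nabla s/s$. The Euler field $\mathsf E'$ attached to $q$ and $s'$ satisfies $\iota_{\mathsf E'}\Omega=\nabla s'/s'$. With $w:=s'/s$, the difference of these two forms is $dw/w$. Therefore
$$
\mathsf E'-\mathsf E\,=\,\frac1w\sum_i\Big(\frac{\partial w}{\partial x_i}\frac{\partial}{\partial y_i}-\frac{\partial w}{\partial y_i}\frac{\partial}{\partial x_i}\Big).
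$$
The derivation $\partial/\partial y_i$ lowers $\deg$, and $\partial/\partial x_i$ does not raise it. So $\mathsf E'-\mathsf E$ lowers $\deg$. Also $\mathsf E\varphi-(\deg\varphi)\varphi$ has smaller degree than $\varphi$. Hence
$$
\deg\big(\mathsf E'\varphi-(\deg\varphi)\,\varphi\big)\,<\,\deg\varphi\qquad\text{for all }\varphi\neq 0.
$$
If $\varphi$ is a homogeneous polynomial of degree $j$ in the fiber coordinates of $q$, with coefficients in $\CC(Z)$, then $\mathsf E'\varphi=j\varphi$. The inequality forces $\deg\varphi=j$. Taking sums and quotients of such polynomials proves \eqref{e-deg}.

Now take nonzero regular sections $s$ of $\Lambda^k$ and $s'$ of $L^k$. The function $s'/s$ is a polynomial on the generic fiber of $p$, and $s/s'$ is a polynomial on the generic fiber of $q$. By \eqref{e-deg} their degrees add up to zero, so both degrees vanish. Thus
\begin{equation}\label{e-ratio}
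s'/s\,\in\,\CC(\cM_\xi)\cap\CC(Z).
\end{equation}

A nonconstant rational function on $Z$ has a nonzero polar divisor, because $Y$ has only constant regular functions. A multiple of this divisor is the zero divisor of a section $s'$ of some $L^k$. Here $k>0$; otherwise the product of $s'$ with a nonzero section of $\Lambda^{-k}$ would be a nonconstant regular function on $Y$. So every rational function on $Z$ is a ratio of two sections of a positive power of $L$. The same holds for $\cM_\xi$ and $\Lambda$, and the exponent can be replaced by any multiple. By \eqref{e-ratio}, $\CC(\cM_\xi)=\CC(Z)$.

We thus have a birational map $f$ with $q=f\circ p$. Both $p$ and $q$ have Zariski local sections, so $f$ and $f^{-1}$ are morphisms. The isomorphism $p^*\Lambda\cong p^*f^*L$ descends to $\cM_\xi$. The maps $\Phi$ and $\Phi_f$ both cover $f$, and they pull $\nabla^L$ back to the same connection. By \eqref{e-taut} they are equal.
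\end{proof}

\subsection{Arbitrary determinant}

The vector space $H^0(X,K_X)$ acts on $\cC$ by adding scalar one-forms to the connection. This action is translation by closed one-forms on $\cM$, so by Theorem \ref{thmBH} it preserves $\Omega_{\cC}$.

\begin{theorem}\label{thmB}
Let $g\geq 2$, $r\geq 2$ and $d$ be arbitrary, and let $L$ be a line bundle on a smooth variety $Z$.
\begin{enumerate}
\item For every algebraic isomorphism $\Phi:\cC\lra\Conn(L)$ there is a unique isomorphism $f:\cM\lra Z$ such that $q_L\circ\Phi=f\circ\phi$.
\end{enumerate}
Outside the exceptional case, the following also hold.
\begin{enumerate}
\setcounter{enumi}{1}
\item An isomorphism $f$ arises in this way if and only if $f^*L$ is nondegenerate. The map $\Phi$ is affine on the fibers, and $f$ determines it up to the action of $H^0(X,K_X)$.
\item If $f^*L\cong\cL$, then $\Phi=f_*\circ F$ up to this action. In particular $\Phi^*\Omega_L=2r\,\Omega_{\cC}$.
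\end{enumerate}
\end{theorem}

\begin{proof}
Identify $\cC$ with $\Conn(L)$ by $\Phi$. An algebraic map from an affine space to an abelian variety is constant. So $\det\circ\phi$ descends to a smooth surjection $\varpi:Z\lra\Pic^d(X)$. Fix any $\xi\in\Pic^d(X)$, and put
$$
Z_\xi\,:=\,\varpi^{-1}(\xi),\qquad Y\,:=\,\phi^{-1}(\cM_\xi)\,=\,q_L^{-1}(Z_\xi).
$$
Since $\phi$ and $q_L$ have Zariski local sections, (1) will follow once we show that they have the same fibers in $Y$.

First consider the non-exceptional case. By \eqref{e-prod} and Proposition \ref{prop-forms}, every algebraic vector field on $\cC$ comes from an invariant vector field on $J^\natural$. So those tangent to the fibers of $\det\circ\phi$ are exactly the ones given by the action of $H^0(X,K_X)$. Translations in $\Conn(L)$ by the forms in $\varpi^*H^0(\Pic^d(X),\Omega^1)$ also give a $g$--dimensional space of such vector fields. The two actions therefore agree, up to a linear isomorphism of the groups. The quotient of $Y$ by the first action is $\cC_\xi$. The second action is translation by the conormal bundle of $Z_\xi$, so its quotient is $\Conn(L\vert_{Z_\xi})$. By Proposition \ref{prop-fixed}, the resulting isomorphism $\cC_\xi\lra\Conn(L\vert_{Z_\xi})$ takes fibers onto fibers, as required.

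In the exceptional case we use the method of Iitaka and Fujita \cite{IF}. Here $\cM_\xi$ is the complement in $\mathbb P^3$ of a quartic surface with sixteen nodes \cite{NR}. Let $\omega$ be a nonzero three-form on $\mathbb P^3$ with a simple pole along the quartic. It vanishes nowhere on $\cM_\xi$, and blowing up the nodes shows that it is logarithmic. Pullbacks of logarithmic forms are logarithmic \cite{De2}. A logarithmic form on a product $Z^0\times\CC^k$ comes from $Z^0$, since $\Omega^1_{\mathbb P^1}(\log\infty)$ has no sections. So the fibers of $q_L$ in $Y$ are tangent to the kernel of $\phi^*\omega$, and they lie in fibers of $\phi$. Both kinds of fibers are closed and irreducible of dimension $n$, so they coincide. This proves (1).

For (2) we may assume that $Z=\cM$ and that $f$ is the identity. As $\cC$ contains no compact curve, the first assertion is Lemma \ref{lem-nondeg}. Pulling $\Phi$ back by $\tau$ gives an isomorphism
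$$
(\Phi_1,\Phi_2)\,:\,\cC_\xi\times J^\natural\,\lra\,\Conn(L_\xi)\times\Conn(L_J)
$$
over $\cM_\xi\times J$. For fixed $y\in J^\natural$, the map $\Phi_2(\,\cdot\,,y)$ takes values in an affine space, so it is constant by Proposition \ref{prop-forms}. Thus $\Phi_2$ is a surjective map $J^\natural\lra\Conn(L_J)$ over $J$. Its derivative along the fibers is a matrix of regular functions on $J^\natural$, hence a constant matrix. So $\Phi_2$ is an affine isomorphism. Its linear part carries the nondegenerate class of $J^\natural$ to the class of $\Conn(L_J)$, and is therefore determined by $L$.

Each $\Phi_1(\,\cdot\,,y)$ is now an isomorphism over $\cM_\xi$. By Proposition \ref{prop-fixed} it is the map \eqref{e-Phif} for the identity, independently of $y$. So $\Phi$ is affine, with linear part determined by $L$ and compatible with \eqref{e-split}. Two such maps differ by an algebraic one-form on $\cM$. By Proposition \ref{prop-forms} the $\mathbb V$--component of such a form vanishes, so it is an element of $H^0(X,K_X)$. This proves (2). Statement (3) follows from (2) and Theorem \ref{thmBH}.
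\end{proof}

\begin{remark}\label{rem-exc}
Statement (2) fails in the exceptional case. There $\cM_\xi$ is affine, so $\cC_\xi\cong T^*\cM_\xi$. By averaging, this isomorphism can be made equivariant for the group $J[2]$ of two-torsion points. Choose a nonzero invariant one-form $\alpha$ and a nonzero invariant vector field $v$ on $\cM_\xi$ with $\alpha(v)=0$; take rational ones on the affine quotient and clear denominators. The automorphism $\eta\longmapsto\eta+\eta(v)^2\alpha$ of $T^*\cM_\xi$ is not affine on the fibers. Its product with the identity of $J^\natural$ descends to an automorphism of $\cC$ over $\cM$. For $d=0$, composing it with the algebraic isomorphism of \cite{BH2} gives a counterexample.
\end{remark}

\end{document}
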